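\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Bounded orbits of holomorphic vector fields]{The measure of bounded orbits of holomorphic Hamiltonians and vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In response to questions of Herman, Forn\ae ss and Sibony (\cite{FS1}, \cite{FS2}, see also the survey \cite{FS3}) studied the long-time behavior of complex mechanical systems. They proved that for a generic holomorphic symplectomorphism of $\C^{2k}$, and for the real-time flow of a generic entire Hamiltonian, the set of points with bounded orbit has empty interior. Forstneri\v c \cite{F} investigated real-time flows on Stein manifolds through their dependence on complex time. More recently Arosio and L\'arusson (\cite{AL1}, \cite{AL2}) extended the theorem on automorphisms to a large class of Stein manifolds with the volume density property.

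These statements about bounded orbits are topological. They do not exclude the picture familiar from KAM theory, where bounded orbits fill a nowhere dense set of positive measure which survives all small perturbations. One has therefore to distinguish two properties (the name of the first is borrowed from \cite{AL1}).

\begin{definition}\label{expelling}
Let $V$ be a holomorphic vector field on a Stein manifold $X$. Denote by $B(V)$ the set of points whose forward orbit in real time is relatively compact; in particular, such an orbit is defined for all $t\ge 0$. We call $V$ expelling if $B(V)$ has empty interior, and expelling almost everywhere if $B(V)$ has Lebesgue measure zero.
\end{definition}

Thus a generic entire Hamiltonian is expelling, and Herman's question in its measure-theoretic form asks whether it is expelling almost everywhere. For polynomial Hamiltonians with one degree of freedom the energy levels are flat surfaces of finite type, to which classical methods apply (e.g., see \cite{ZK}). To our knowledge the general case has remained open.

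We answer this question affirmatively, and show that the only perturbation needed is multiplication by a constant. For \emph{every} nonconstant entire function $H$ on $\C^{2k}$ and all but \emph{countably many} $\theta$, the Hamiltonian $e^{i\theta}H$ is expelling almost everywhere. Hence so is a generic entire Hamiltonian, and so is almost every polynomial Hamiltonian of a given degree (Theorem \ref{hamiltonian}). The same holds for volume preserving fields on all Stein manifolds, together with a bound for the volume of the points that have not escaped by time $T$ (Theorem \ref{conservative}). Both the countability and the rate in this bound are optimal. Without an invariant volume we prove that, for almost every polynomial vector field on $\C^n$, almost every point either has an unbounded orbit or is attracted by one of finitely many sinks (Theorem \ref{dissipative}).

Our arguments use the fact that the fields $e^{i\theta}V$ commute with each other, and they use it in two ways. In section 2 we fix the initial point. A trajectory which stays bounded without slowing down must pass close, in complex time, to points at which the solution is large, and these points block a definite proportion of the neighboring directions. The resulting Theorem \ref{rays} is in the spirit of the star theorem of Gross \cite{Gr}. In section 3 we show that the gradients of functions which are nearly invariant in different directions are nearly orthogonal. This idea is related to the theorem of Pugh and Shub on one-parameter subgroups of ergodic actions \cite{PS}, to velocity averaging \cite{GLPS}, and to the estimates of free paths in the Lorentz gas \cite{BGW}. Section 4 treats fields that do not preserve volume.

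\section{Escape along almost every ray of complex time.}

We begin with the complex flow of a field which need not be complete.

\begin{notation}\label{flow}
Throughout the paper $X$ is a closed complex submanifold of $\C^N$. Every Stein manifold has this form, and a subset of $X$ is relatively compact iff it is bounded. We view a holomorphic vector field $V$ on $X$ as a map $X\to\C^N$ and denote its zero set by $Z$. For $x\in X$ and $\theta\in\R/2\pi\Z$ let $\gamma_{x,\theta}$ be the maximal solution, in real time, of
$$\gamma'(t)=e^{i\theta}V(\gamma(t)),\qquad \gamma(0)=x.$$
Let $S_x$ be the set of $\zeta=te^{i\theta}$, $t\ge0$, for which $\gamma_{x,\theta}(t)$ is defined, and put
$$\Phi(\zeta,x)=\Phi_\zeta(x)=\gamma_{x,\theta}(t).$$
Then $\Phi_\zeta$ is the time-one map of $\zeta V$, so it is a biholomorphism between open subsets of $X$. By the holomorphic dependence of solutions on parameters, $S_x$ is open and $u=\Phi(\cdot,x)$ is a holomorphic solution of $u'=V(u)$. Conversely, if $u$ is a holomorphic solution of this equation near a segment $[a,b]\subset\C$, then
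\begin{equation}\label{segment}
u(b)=\Phi(b-a,u(a)).
\end{equation}

Given a compact set $K\subset X$ we fix $M$ such that $K$ is contained in $U=\{z\in X:|z|<M\}$. We then fix $\rho>0$ so small that the disc $D=\{|\zeta|<2\rho\}$ lies in $S_q$ whenever $|q|\le M$, and
\begin{equation}\label{rho}
\Phi(D,q)\subset U\ \text{ if } q\in K,\qquad \Phi(D,q)\cap K=\varnothing\ \text{ if } |q|=M.
\end{equation}
Finally, $R(\theta,T)$ is the set of points of $\C$ at distance less than $2\rho$ from the segment $[0,Te^{i\theta}]$, and
$$\Theta(x,K)=\{\theta:\ \gamma_{x,\theta}(t)\text{ is defined and lies in $K$ for all } t\ge0\}.$$
\end{notation}

\begin{lemma}\label{tube}
Suppose that $\gamma_{x,\theta}([0,T])\subset K$ and let $R=R(\theta,T)$. Then $R\subset S_x$, $\Phi(R,x)\subset U$, and $\Phi_{\zeta'}(x)=\Phi_{\zeta'-\zeta}(\Phi_\zeta(x))$ for all $\zeta,\zeta'\in R$.
\end{lemma}

\begin{proof}
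For $0\le t\le T$ the map $\Phi(\cdot-te^{i\theta},\gamma_{x,\theta}(t))$ is a solution on the disc $te^{i\theta}+D$ with values in $U$. If two of these discs meet, their intersection is convex and contains a piece of $[0,Te^{i\theta}]$, on which both solutions are given by $\gamma_{x,\theta}$. Hence the solutions glue to a solution $R\to U$. Since $R$ is convex, the assertions follow from \eqref{segment}.
\end{proof}

The next lemma is the main step of this section.

\begin{lemma}\label{gap}
Let $\theta\in\Theta(x,K)$, $t>0$, and $v=|V(\gamma_{x,\theta}(t))|$. Suppose that $tv>M$. Then the arc with center $\theta$ and radius $\pi M/(2tv)$ contains an open arc of length $\rho/t$ disjoint from $\Theta(x,K)$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the open set of those $\zeta\in S_x$ for which $\Phi([0,\zeta],x)\subset U$. Consider the compact sectors
$$\Sigma_a=\{re^{i\sigma}:\ 0\le r\le 2t,\ |\sigma-\theta|\le a\},$$
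and let $\alpha$ be the supremum of all $a\in[0,\pi/2]$ with $\Sigma_a\subset\Omega$. Lemma \ref{tube} gives $R(\theta,2t)\subset\Omega$, whence $\alpha\ge\min(\pi/2,\rho/t)$. On the other hand, $\Omega$ contains the open disc with center $te^{i\theta}$ and radius $t\sin\alpha$. On this disc $|\Phi(\cdot,x)|<M$, and the Cauchy estimate at its center yields $\sin\alpha\le M/(tv)<1$. Thus $\alpha<\pi/2$ and
$$\frac{\rho}{t}\le\alpha\le\frac{\pi M}{2tv}.$$

The sector $\Sigma_\alpha$ is not contained in $\Omega$, since otherwise a wider sector would be. Hence for $\sigma=\theta+\alpha$ or $\sigma=\theta-\alpha$ there is a smallest $r\in(0,2t]$ such that $\zeta_0=re^{i\sigma}\notin\Omega$. The trajectory $\gamma_{x,\sigma}$ stays in the bounded set $U$ on $[0,r)$, so it is defined at time $r$. That is, $\zeta_0\in S_x$, and the point $q=\Phi(\zeta_0,x)$ satisfies $|q|=M$.

Let $J$ be the arc of all $\sigma'$ with $|\sigma'-\theta|<\alpha$ and $|\sigma'-\sigma|<\rho/t$. Its length is $\rho/t$. The connected set $\{re^{i\sigma'}:\sigma'\in J\cup\{\sigma\}\}$ lies both in $S_x$ and in $\zeta_0+D$. The solutions $\Phi(\cdot,x)$ and $\Phi(\cdot-\zeta_0,q)$ coincide near $\zeta_0$, and therefore along this set. Now \eqref{rho} shows that $\gamma_{x,\sigma'}(r)\notin K$ for every $\sigma'\in J$.
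\end{proof}

\begin{definition}
A subset $E$ of the circle is porous if for every $\theta\in E$ there are $c>0$ and arbitrarily small $r>0$ such that $(\theta-r,\theta+r)$ contains an open arc of length $cr$ disjoint from $E$. A countable union of porous sets is called $\sigma$-porous.
\end{definition}

No point of a porous set is a density point of its closure. Hence $\sigma$-porous sets have measure zero, and they are also meager (e.g., see \cite{Za}).

\begin{theorem}\label{rays}
Let $V$ be a holomorphic vector field on a Stein manifold $X$, and let $x$ be any point of $X$.

{\rm (1)} For all $\theta$ outside a $\sigma$-porous set, either the forward orbit $\gamma_{x,\theta}$ is unbounded or $V(\gamma_{x,\theta}(t))\to0$ as $t\to\infty$.

{\rm (2)} If $V$ has no zeros on a compact set $K$, then $\Theta(x,K)$ has Hausdorff dimension at most $1-\varepsilon$, where $\varepsilon>0$ does not depend on $x$.
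\end{theorem}

\begin{proof}
Let $K$ be compact and let $E_K$ consist of those $\theta\in\Theta(x,K)$ for which $V(\gamma_{x,\theta}(t))$ does not tend to zero. For $\theta\in E_K$ there are $\delta>0$ and $t_j\to\infty$ with $|V(\gamma_{x,\theta}(t_j))|\ge\delta$. Put
$$r_j=\frac{\pi M}{2\delta t_j},\qquad c=\frac{2\rho\delta}{\pi M}.$$
By Lemma \ref{gap}, for large $j$ the arc $(\theta-r_j,\theta+r_j)$ contains an arc of length $cr_j$ disjoint from $\Theta(x,K)$. So $E_K$ is porous. Letting $K$ run over an exhaustion of $X$ we obtain (1).

In case (2) take $\delta=\min_K|V|$ and $c=\min(1,2\rho\delta/(\pi M))$. The same argument now gives a gap of length $cr$ for every $\theta\in\Theta(x,K)$ and every $r<\pi/2$. Hence every closed arc of length $\ell\le1$ contains an open arc of length $c\ell/3$ disjoint from $\Theta(x,K)$. Indeed, either its open middle third is disjoint from $\Theta(x,K)$, or we can choose $\theta$ there and take $r=\ell/3$. Fix an integer $m>6/c$. If such an arc is cut into $m$ equal closed parts, at most $m-1$ of them meet $\Theta(x,K)$. Iterating, we see that the dimension is at most $\log(m-1)/\log m$.
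\end{proof}

The pairs $(x,\theta)$ violating the alternative in (1) form a Borel set, so Fubini's theorem gives the following.

\begin{corollary}\label{fubini}
Let $\nu$ be any $\sigma$-finite Borel measure on $X$. Then for almost every $\theta$ and $\nu$-almost every $x$, either the forward orbit $\gamma_{x,\theta}$ is unbounded or its $\omega$-limit set lies in $Z$.
\end{corollary}

\begin{example}
When zeros are not isolated, one cannot assert convergence to a single point. For $V=izw\,\partial/\partial z-w^2\,\partial/\partial w$ on $\C^2$ and $x=(1,1)$ we have
$$\Phi(\zeta,x)=\big((1+\zeta)^i,(1+\zeta)^{-1}\big).$$
For every $\theta\in(-\pi,\pi)$ the forward orbit is bounded, and its $\omega$-limit set is the circle $\{|z|=e^{-\theta},\ w=0\}\subset Z$.
\end{example}

\section{Volume Preserving Fields and Hamiltonians.}

In the presence of an invariant volume, Corollary \ref{fubini} and Poincar\'e recurrence already show that almost all directions are expelling almost everywhere. The aim of this section is to replace ``almost all'' by ``all but countably many'' and to estimate the rate of escape.

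\begin{notation}\label{measure}
In this section $\mu$ is a Radon measure on $X$ which is preserved by all maps $\Phi_\zeta$ and satisfies $\mu(Z)=0$. The main example is the measure $|\omega|^2$, where $\omega$ is a holomorphic volume form on a connected $X$ and $V\not\equiv0$ has zero divergence with respect to $\omega$.

For a compact set $K$ we denote by $A(\theta,T)$, $A(\theta)$, and $I(\theta)$ the sets of points $x$ for which $\gamma_{x,\theta}$ is defined and stays in $K$ on $[0,T]$, on $[0,\infty)$, and on $\R$ respectively. These sets are compact. The images of $A(\theta)$ under $\Phi_{te^{i\theta}}$, $t\ge0$, decrease to $I(\theta)$, so
\begin{equation}\label{twosided}
\mu(A(\theta))=\mu(I(\theta)),\qquad I(\theta)=I(\theta+\pi).
\end{equation}
We fix a function $\kappa\in C_c^\infty(0,1)$ with $\kappa\ge0$ and $\int\kappa=1$.
\end{notation}

\begin{proposition}\label{sieve}
For every compact $K$ there is a constant $C$ with the following property. Let $T\ge1$, let $\theta_1,\ldots,\theta_m$ be directions whose mutual distances in $\R/\pi\Z$ are at least $1/T$, and let $A_j\subset A(\theta_j,T)$ be compact. Then
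\begin{equation}\label{main}
\Big(\sum_{j}\int_{A_j}\int_0^1\kappa(s)\,|V(\gamma_{x,\theta_j}(sT))|^2\,ds\,d\mu(x)\Big)^2\le C\sum_j\mu(A_j).
\end{equation}
\end{proposition}

\begin{proof}
Set $R_j=R(\theta_j,T)$ and $\mu_j=\mu(A_j)$. By Lemma \ref{tube}, for $\zeta\in R_j$ the set $\Phi_\zeta(A_j)$ is defined and lies in $U$. Its measure is $\mu_j$. For a real function $w\in C_c^\infty(R_j)$ put
$$P_jw=\int_\C w(\zeta)\,\mathbf 1_{\Phi_\zeta(A_j)}\,d\zeta,$$
where $d\zeta$ is the area element. This function vanishes outside $U$, and $\|P_jw\|_{L^2(\mu)}\le\|w\|_1\sqrt{\mu_j}$. Since $\mu$ is invariant, for every continuous function $f$ on $X$
\begin{equation}\label{dual}
\int_X f\,P_jw\,d\mu=\int_{A_j}\int_\C w(\zeta)f(\Phi_\zeta(x))\,d\zeta\,d\mu(x).
\end{equation}
Consider the bilinear forms $b_{jl}(w,w')=\int P_jw\cdot P_lw'\,d\mu$. They satisfy
\begin{equation}\label{bound}
|b_{jl}(w,w')|\le\|w\|_1\|w'\|_1\sqrt{\mu_j\mu_l}.
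\end{equation}

\emph{Claim.} For every constant real vector field $\partial$ on $\C=\R^2$ we have $b_{jl}(\partial w,w')=-b_{jl}(w,\partial w')$.

Indeed,
$$b_{jl}(w,w')=\iint w(\zeta)w'(\zeta')\,\mu\big(\Phi_\zeta(A_j)\cap\Phi_{\zeta'}(A_l)\big)\,d\zeta\,d\zeta'.$$
For small $\xi\in\C$ the map $\Phi_\xi$ is defined and injective on $U$, and it preserves $\mu$. By Lemma \ref{tube} it sends $\Phi_\zeta(A_j)$ to $\Phi_{\zeta+\xi}(A_j)$ for $\zeta$ in the support of $w$, and similarly for $A_l$. Hence $b_{jl}(w(\cdot-\xi),w'(\cdot-\xi))$ does not depend on $\xi$. Differentiation at $\xi=0$, which is justified by \eqref{bound}, proves the Claim.

Choose a smooth radial function $\eta\ge0$ on $\C$ with integral $1$ and support in $\{|\zeta|\le\rho\}$, and put
$$w_j(\zeta)=\int_0^1\kappa(s)\,\eta(\zeta-sTe^{i\theta_j})\,ds\ \in\ C_c^\infty(R_j).$$
Let $D_j$ be the derivative in the direction of the unit vector $e^{i\theta_j}$. Integration by parts in $s$ gives
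\begin{equation}\label{derivatives}
\|w_j\|_1=1,\qquad \|D_jw_j\|_1\le\frac{\|\kappa'\|_1}{T},\qquad \|D_j^2w_j\|_1\le\frac{\|\kappa''\|_1}{T^2}.
\end{equation}
Also $\|\Delta w_j\|_1\le\|\Delta\eta\|_1$. Let $\partial_1,\partial_2$ be the coordinate derivatives on $\R^2$, and set $u_p=\sum_jP_j(\partial_pw_j)$ for $p=1,2$. By the Claim
$$E:=\|u_1\|^2_{L^2(\mu)}+\|u_2\|^2_{L^2(\mu)}=-\sum_{j,l}b_{jl}(\Delta w_j,w_l).$$
The term with $j=l$ is at most $\|\Delta\eta\|_1\mu_j$ in absolute value. For $j\ne l$ put $\sigma=\theta_j-\theta_l$. Then
$$\sin^2\sigma\cdot\Delta=D_j^2-2\cos\sigma\,D_jD_l+D_l^2,$$
and the Claim allows us to move every $D_l$ to the second argument:
\begin{multline*}
\sin^2\sigma\cdot b_{jl}(\Delta w_j,w_l)\\
=b_{jl}(D_j^2w_j,w_l)+2\cos\sigma\,b_{jl}(D_jw_j,D_lw_l)+b_{jl}(w_j,D_l^2w_l).
\end{multline*}
By \eqref{bound} and \eqref{derivatives},
$$|b_{jl}(\Delta w_j,w_l)|\le\frac{(\|\kappa''\|_1+\|\kappa'\|_1^2)(\mu_j+\mu_l)}{T^2\sin^2(\theta_j-\theta_l)}.$$
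The separation of the directions implies that for each $j$
$$\sum_{l\ne j}\frac1{T^2\sin^2(\theta_j-\theta_l)}\le\frac{\pi^2}{2}\sum_{n\ge1}\frac1{n^2}.$$
Consequently $E\le C_1\sum_j\mu_j$, where $C_1$ depends only on $\kappa$ and $\eta$.

It remains to bound the left side of \eqref{main} in terms of $E$. For $x\in A_j$ consider $h(\zeta)=|\Phi_\zeta(x)|^2$ on $R_j$. We have $\Delta h=4|V(\Phi_\zeta(x))|^2$ and $\partial_ph=\psi_p(\Phi_\zeta(x))$, where
$$\psi_1(z)=2\,{\rm Re}\,\langle V(z),z\rangle,\qquad\psi_2(z)=2\,{\rm Re}\,\langle iV(z),z\rangle.$$
The function $|V(\Phi_\zeta(x))|^2$ is subharmonic in $\zeta$, and $\eta$ is radial. Therefore
\begin{align*}
4\int_0^1\kappa(s)|V(\gamma_{x,\theta_j}(sT))|^2\,ds&\le\int_\C w_j\,\Delta h\,d\zeta\\
&=-\sum_{p}\int_\C\partial_pw_j(\zeta)\,\psi_p(\Phi_\zeta(x))\,d\zeta.
\end{align*}
Integrate over $A_j$ and sum over $j$. By \eqref{dual} the right side becomes $-\int(u_1\psi_1+u_2\psi_2)\,d\mu$, whose square is at most $E\int_U(\psi_1^2+\psi_2^2)\,d\mu$. This proves \eqref{main}.
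\end{proof}

\begin{theorem}\label{conservative}
Let $V$ be a holomorphic vector field on a Stein manifold $X$, and let $\mu$ be as in Notation \ref{measure}.

{\rm (1)} The set of $\theta$ with $\mu(B(e^{i\theta}V))>0$ is at most countable, and it is invariant under $\theta\mapsto\theta+\pi$.

{\rm (2)} If $V$ has no zeros on a compact set $K$, then there is $C'$ such that
$$\sum_{\theta}\mu(A(\theta))\le C'\qquad\text{and}\qquad\int_0^{2\pi}\mu(A(\theta,T))\,d\theta\le\frac{C'}{T}\quad\text{for all } T\ge1.$$
\end{theorem}

\begin{proof}
Fix a compact set $K$ and put $e(\theta)=\int_{I(\theta)}|V|^2d\mu$. Let $\theta_1,\ldots,\theta_m$ be distinct modulo $\pi$. For large $T$ we can apply Proposition \ref{sieve} with $A_j=I(\theta_j)$. The flow of $e^{i\theta_j}V$ preserves both $I(\theta_j)$ and $\mu$, so we get
$$\Big(\sum_je(\theta_j)\Big)^2\le Cm\,\mu(K).$$
Hence for each $\varepsilon>0$ only finitely many $\theta$ satisfy $e(\theta)\ge\varepsilon$. Since $\mu(Z)=0$, the equality $e(\theta)=0$ implies $\mu(I(\theta))=0$. In view of \eqref{twosided}, an exhaustion of $X$ by compact sets yields (1).

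In case (2) let $\delta=\min_K|V|^2$. Proposition \ref{sieve} with $A_j=A(\theta_j,T)$ gives
$$\sum_j\mu(A(\theta_j,T))\le C/\delta^2$$
whenever the directions are $1/T$-separated modulo $\pi$. As $A(\theta)\subset A(\theta,T)$ for all $T$, it follows that $\sum_\theta\mu(A(\theta))\le2C/\delta^2$. Now take $m=\lfloor\pi T\rfloor$ and $\theta_j=\theta+\pi j/m$ for $j=1,\ldots,m$. Integrating over $\theta\in[0,\pi/m]\cup[\pi,\pi+\pi/m]$, we bound the integral in (2) by $2\pi C/(m\delta^2)$.
\end{proof}

To pass from rotations of a single field to typical fields we need two elementary facts.

\begin{lemma}\label{typical}
{\rm (1)} Let $\cF$ be a metric space, $K\subset\C^n$ compact, and $\cC\subset\cF\times K$ closed. Then the points $f\in\cF$ whose section $\cC_f\subset K$ has Lebesgue measure zero form a $G_\delta$ set.

{\rm (2)} Let $Y$ be a Borel subset of a finite-dimensional complex vector space. Suppose that for almost every $f$ the set $\{\theta:e^{i\theta}f\in Y\}$ has measure zero. Then $Y$ has measure zero.
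\end{lemma}

\begin{proof}
If $f_j\to f$ then $\limsup\cC_{f_j}\subset\cC_f$. By Fatou's lemma the measure of $\cC_f$ is an upper semicontinuous function of $f$, which implies (1). Statement (2) follows from Fubini's theorem, because multiplication by $e^{i\theta}$ preserves Lebesgue measure.
\end{proof}

For an entire function $H$ of $(z,w)\in\C^k\times\C^k$ let
$$V_H=\sum_{j=1}^k\Big(\frac{\partial H}{\partial w_j}\frac{\partial}{\partial z_j}-\frac{\partial H}{\partial z_j}\frac{\partial}{\partial w_j}\Big)$$
be its Hamiltonian field.

\begin{theorem}\label{hamiltonian}
{\rm (1)} Let $H$ be a nonconstant entire function on $\C^{2k}$. Then the field of $e^{i\theta}H$ is expelling almost everywhere for all but countably many $\theta$. The same is true for its restriction to any given regular level of $H$.

{\rm (2)} The entire functions $H$ for which $V_H$ is expelling almost everywhere form a dense $G_\delta$ set in the compact-open topology.

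{\rm (3)} They have full measure in every finite-dimensional complex space of entire functions that contains a nonconstant function, in particular in the space of polynomials of degree at most $d$ for every $d\ge1$.
\end{theorem}

\begin{proof}
The field $V_H$ is not identically zero, it preserves the standard volume form $\omega$, and $V_{e^{i\theta}H}=e^{i\theta}V_H$. A regular level of $H$ is a closed submanifold on which $V_H$ has no zeros and preserves the volume form $\omega/dH$. So (1) follows from Theorem \ref{conservative}.

For a closed ball $K$, the pairs $(H,x)$ such that the forward $V_H$-orbit of $x$ stays in $K$ form a closed set, by the continuous dependence of solutions on parameters. Applying Lemma \ref{typical} (1) to a sequence of balls exhausting $\C^{2k}$, we see that the set in (2) is a $G_\delta$. By (1) its closure contains all nonconstant functions, so it is dense. Finally, (3) follows from (1) and Lemma \ref{typical} (2).
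\end{proof}

\begin{remark}
Statement (2) contains the theorem of Forn\ae ss and Sibony on Hamiltonian flows. The proof uses no approximation theory. It applies verbatim to divergence-free fields on any connected Stein manifold with a holomorphic volume form, whether or not the manifold has the volume density property.
\end{remark}

Neither part of Theorem \ref{conservative} can be improved.

\begin{example}
(1) \emph{Every at most countable set of directions invariant under $\theta\mapsto\theta+\pi$ is exactly the exceptional set of some entire Hamiltonian on $\C^2$.} Let $\theta_1,\theta_2,\ldots$ represent this set modulo $\pi$. By the Weierstrass and interpolation theorems there is an entire function $\varphi$ whose zeros $a_j$ are indexed by these directions and satisfy $\varphi'(a_j)=ie^{-i\theta_j}$. Put $H=\varphi(z)w$. The $z$-coordinate of a trajectory solves $z'=e^{i\theta}\varphi(z)$, and $w=H/\varphi(z)$ as long as $\varphi(z)\ne0$.

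The field $\varphi\,\partial/\partial z$ is linearizable at $a_j$. Hence for $\theta\equiv\theta_j$ modulo $\pi$ all $z$-orbits near $a_j$ are periodic, and $B(e^{i\theta}V_H)$ has interior points. Conversely, suppose that $B(e^{i\theta}V_H)$ has positive measure. By Poincar\'e recurrence there is a bounded, recurrent, nonconstant $z$-orbit. Being planar, it is periodic, say of period $\tau>0$, and it encloses some zero $a_j$. The time-$\tau$ map is holomorphic near the enclosed closed domain and is the identity on its boundary, so it is the identity. Its derivative at $a_j$ is $\exp(i\tau e^{i(\theta-\theta_j)})$, whence $\theta\equiv\theta_j$ modulo $\pi$.

(2) \emph{The rate $1/T$ is attained.} Take $H=zw$ and $K=\{1/2\le|z|\le2,\ |w|\le2\}$. If $T|\cos\theta|\le\log(3/2)$, then $A(\theta,T)$ contains the set $\{3/4\le|z|\le1,\ |w|\le1\}$. So the integral in Theorem \ref{conservative} is at least a positive constant times $1/T$.
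\end{example}

\section{Dissipative Case.}

{\bf Motivation and Notation.} Palis \cite{Pa} conjectured that a typical dynamical system has finitely many attractors, whose basins cover almost all of the phase space. Holomorphy alone does not make such questions simple: by a theorem of Buzzard \cite{Bu}, there are open sets of polynomial automorphisms of $\C^2$ in which a generic map has infinitely many attracting cycles. We show that for the bounded orbits of polynomial vector fields on $\C^n$ the picture proposed by Palis holds with the simplest possible attractors.

A zero of $V$ is nondegenerate if the linearization of $V$ at this point is invertible. It is a sink if all eigenvalues of the linearization have negative real part. We say that $V$ has property (P) if almost every point of $B(V)$ has a forward orbit converging to a sink.

\begin{lemma}\label{nondegenerate}
If all zeros of a holomorphic vector field $V$ on a Stein manifold are nondegenerate, then $e^{i\theta}V$ has property {\rm (P)} for almost every $\theta$.
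\end{lemma}

\begin{proof}
The set $Z$ is discrete. Hence for all but countably many $\theta$ no eigenvalue of $e^{i\theta}V$ at a point of $Z$ is purely imaginary. Choose such a $\theta$ for which Corollary \ref{fubini} holds with a smooth positive measure $\nu$. The $\omega$-limit set of a bounded orbit is connected, so almost every bounded orbit converges to a point of $Z$. By the stable manifold theorem, the orbits converging to a hyperbolic zero which is not a sink fill an immersed submanifold of positive codimension. The union of countably many such submanifolds has measure zero.
\end{proof}

\begin{theorem}\label{dissipative}
Let $n,d\ge1$. Almost every polynomial vector field on $\C^n$ of degree at most $d$ has at most $d^n$ sinks and has property {\rm (P)}. That is, almost every point of $\C^n$ either has an unbounded forward orbit or is attracted by one of these sinks. Among all entire vector fields on $\C^n$, those with property {\rm (P)} form a dense $G_\delta$ set.
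\end{theorem}

\begin{proof}
A sink and a small neighborhood in its basin persist under small perturbations of the field. So the pairs $(V,x)$ for which the orbit of $x$ converges to a sink form an open set. Hence, for every closed ball $K$, the pairs for which the forward orbit stays in $K$ and does not converge to a sink form a closed set. By Lemma \ref{typical} (1) property (P) defines a $G_\delta$ set.

By Sard's theorem, for every entire field $V$ and almost every constant field $c$ all zeros of $V+c$ are nondegenerate. Together with Lemma \ref{nondegenerate} this shows that (P) is dense. It also shows that almost every polynomial field of degree at most $d$ has only nondegenerate zeros, and there are at most $d^n$ of them by B\'ezout's theorem. Lemmas \ref{nondegenerate} and \ref{typical} (2) now complete the proof.
\end{proof}

\begin{remark}
(1) Some hypothesis on $X$ is necessary, as constant fields on a compact complex torus show. We used the Stein property in the Cauchy estimate of Lemma \ref{gap} and in the choice of the function $h$ in Proposition \ref{sieve}.

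(2) There is no conflict with KAM theory, since the real phase space has measure zero in $\C^{2k}$. Theorem \ref{rays} does apply to real initial data. If $x$ lies on a regular level of an entire Hamiltonian, for instance on a KAM torus, then $\gamma_{x,\theta}$ is unbounded for all $\theta$ outside a $\sigma$-porous set.

(3) An unbounded orbit need not tend to infinity, and we assert nothing about the recurrence of such orbits.

(4) All our results concern flows. An automorphism does not in general belong to a commuting family like $e^{i\theta}V$, and the measure of the set of bounded orbits of a generic symplectomorphism is not determined here.
\end{remark}

\end{document}
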